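# Optimal constants in maximal inequalities for $L_q$-valued jump martingales, and decoupling uniformly in $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute factors and jointly in $p$ and $q$, both constants in the maximal inequality of Dirksen, Marinelli and Dirksen–Yaroslavtsev for $L_q$-valued integrals against compensated random measures. The endpoint $p=1$ is included. The upper bound rests on a change of measure. The same idea shows that the decoupling constants of any space with the decoupling property, in particular any UMD space, are bounded uniformly in $p\ge1$. This answers a question of Cox and Veraar.

## 1. Introduction

### Setting

Throughout, $\lesssim$ and $\asymp$ involve **absolute** constants only, and $q'=q/(q-1)$. We write $\|\cdot\|$ for the norm of the real space $L_q=L_q(X)$, with $X$ $\sigma$-finite, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.

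Let $\mu$ be an integer-valued random measure on $(0,\infty)\times Z$ with compensator $\nu$, as in [6, II.1]. An *integrand* is a predictable $L_q$-valued function $g(\omega,t,z)$ with $\mathbb E\int\|g\|\,d\nu<\infty$. As usual, the integral extends to larger classes by density. Put
$$M(g)=g\star\mu-g\star\nu,\qquad M^*(g)=\sup_t\|M_t(g)\|,$$
$$s(g)=\Big\|\Big(\int|g|^2d\nu\Big)^{1/2}\Big\|,\qquad d_r(g)=\Big(\int\|g\|^rd\nu\Big)^{1/r}.$$
For a given $p$, let $S$ and $D_r$ be the spaces of predictable functions with norms $\|s(g)\|_p$ and $\|d_r(g)\|_p$. For $1\le p,q<\infty$ set
$$\mathcal I_{p,q}=\begin{cases}
D_p+D_q+S,&p\le q\le2,\\
(D_p\cap D_q)+S,&q\le p\le2,\\
D_p\cap(D_q+S),&q<2\le p,\\
D_p+(D_q\cap S),&p<2\le q,\\
(D_p+D_q)\cap S,&2\le p\le q,\\
D_p\cap D_q\cap S,&2\le q\le p.
\end{cases}$$
Where the ranges overlap, either definition may be used.

Call $g$ *centred* if, almost surely, $\int_Zg(t,z)\,\nu(\{t\}\times dz)=0$ for all $t$. This is automatic if $\nu$ has no atoms in time. It also covers discrete-time martingales. Some such condition is needed for lower bounds, as $\mu=\nu=\delta_{(1,z)}$ shows.

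Let $U(p,q)$ and $L(p,q)$ be the least constants such that, in all such settings,
$$\|M^*(g)\|_p\le U(p,q)\,\|g\|_{\mathcal I_{p,q}}\quad\text{for all }g,$$
$$\|g\|_{\mathcal I_{p,q}}\le L(p,q)\,\|M^*(g)\|_p\quad\text{for all centred }g.$$

### Previous results

The equivalence of $\|M^*(g)\|_p$ and $\|g\|_{\mathcal I_{p,q}}$ for $1<p,q<\infty$, with unspecified constants, is the main theorem of Marinelli [10]. Dirksen [2] first proved it for Poisson measures, with the upper bound also for $q=1$. Dirksen and Yaroslavtsev [3] proved it for compensators without atoms in time and for discrete martingales. At the end of [3, §3] they leave the optimal dependence of the constants on $p$ and $q$ as an open problem.

For real martingales the optimal orders are $p/\log p$ and $\sqrt p$; see Hitczenko [4], following [8]. The order $p/\log p$ is also known in three other settings:

- sums of independent random vectors [12];
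- martingales in 2-smooth spaces [11], in terms of $d_2$, which gives a two-sided estimate only in Hilbertian spaces;
- noncommutative martingales [7], corresponding to the diagonal $p=q$.

In UMD spaces, Yaroslavtsev [13] compared $M(g)$ with a decoupled integral for all $p\ge1$, with constants depending on $p$.

### New results

Put $\kappa(r)=r/\log(1+r)$.

**Theorem 1.** *For all $1\le p,q<\infty$,*
$$U(p,q)\asymp\frac{p\vee q}{\log(1+p\vee q)},\qquad
L(p,q)\asymp\begin{cases}\sqrt{p\vee q},&q\ge2,\\[2pt] \dfrac{p^{1/q}}{q-1},&1<q\le2,\end{cases}$$
*and $L(p,1)=\infty$. These orders are attained by Poisson random measures, and also by discrete-time martingales.*

This solves the problem of the constants for the maximal inequality. The discrete inequality in [3] is stated for the terminal value. For that version, Theorem 1 and its examples give the upper constant for all $p,q$. By Doob's inequality they give the lower constant for $p\ge2$, and up to a factor $p'$ for $1<p<2$.

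The second result concerns general spaces. Let $B$ be a $\theta$-normed quasi-Banach space, meaning that $\|\cdot\|_B^\theta$ is subadditive, where $0<\theta\le1$. Let $\xi_1,\dots,\xi_n$ be adapted and $B$-valued, and let $\pi_k$ be the conditional law of $\xi_k$ given $\mathcal F_{k-1}$. For fixed $\omega$, let $\mathbb E'$ integrate $(\eta_1,\dots,\eta_n)$ against $\pi_1(\omega)\otimes\dots\otimes\pi_n(\omega)$. Define $\operatorname{dec}_p(B)$ as the least constant such that, for all such sequences in $L^p$,
$$\mathbb E\Big\|\sum\xi_k\Big\|_B^p\le\operatorname{dec}_p(B)^p\;\mathbb E\mathbb E'\Big\|\sum\eta_k\Big\|_B^p. \tag{1.1}$$

Cox and Veraar [1] proved that finiteness of this constant does not depend on $p\in(0,\infty)$, and that it holds for UMD spaces and all $L_q$, $0<q<\infty$. Boundedness over $p\ge1$ was known for $\mathbb R$ [5] and for Hilbert spaces [1]. The general case is posed as an open problem in [1, §1].

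**Theorem 2.** *There is an absolute constant $C$ such that*
$$\sup_{\theta\le p<\infty}\operatorname{dec}_p(B)\le C^{1/\theta}\operatorname{dec}_\theta(B).$$
*The same bound holds if both sums in (1.1) are replaced by their maximal partial sums.*

**Corollary 3.** *Let $B$ be a Banach space, $\mu$ a Poisson random measure and $\mu'$ an independent copy. For simple predictable $B$-valued $g$ and all $p\ge1$,*
$$\|M^*(g)\|_p\lesssim\operatorname{dec}_1(B)\Big(\mathbb E\mathbb E'\Big\|\int g\,d(\mu'-\nu)\Big\|_B^p\Big)^{1/p}.$$

Thus, in every UMD space, moment bounds for deterministic Poisson integrands pass to random integrands with no loss in $p$.

The main step in both theorems is to condition on the event that the martingale is large. A low-moment inequality is applied under the new measure, and the change of characteristics is controlled by relative entropy. This is in the spirit of Marton's approach to concentration and Föllmer's entropy formula. We also use classical ideas of Bennett, Burkholder–Gundy, Davis, Garsia, Hoffmann-Jørgensen and Lenglart.

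## 2. Preliminaries

By Minkowski's inequality,
$$s\le d_2\ \text{ if }q\ge2,\qquad d_2\le s\ \text{ if }q\le2. \tag{2.1}$$
Write $g_x$, $x\in X$, for the real integrands given by a jointly measurable version of $g$. Fubini's theorem and Doob's inequality give
$$\begin{gathered}s(g)^q=\int_Xd_2(g_x)^q,\qquad d_q(g)^q=\int_Xd_q(g_x)^q,\\ \mathbb EM^*(g)^q\le\int_X\mathbb EM^*(g_x)^q\le(q')^q\,\mathbb EM^*(g)^q,\end{gathered}\tag{2.2}$$
where the last inequality requires $q>1$.

A *gauge* is a pathwise functional $G(g)\in[0,\infty]$ that is homogeneous, increasing in $|g|$, continuous under increasing limits, and such that $G_t(g):=G(g1_{(0,t]})$ is predictable. Examples are $s$ and $d_r$. Every gauge satisfies
$$G\big(g1_{\{t:\,G_t(g)\le\lambda\}}\big)\le\lambda. \tag{2.3}$$
We say that $g$ *vanishes off* an event $E$ if $g(\omega,\cdot,\cdot)=0$ for $\omega\notin E$.

**Lemma 4.** *Let $f$ be a bounded real integrand vanishing off $E$, and let $\mathcal E=\exp(f\star\mu-(e^f-1)\star\nu)$. Then $\mathbb E[1_E\mathcal E_T]\le\mathbb P(E)$ for every stopping time $T\le\infty$.*

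*Proof.* Put $V=\exp(f\star\mu)$, $A=(e^f-1)\star\nu$ and $N=M(e^f-1)$. Then $dV=V_-(dN+dA)$, so
$$d\mathcal E=e^{-A}V_-\,dN+V_-\big(e^{-A}dA+d(e^{-A})\big).$$
The last bracket has no continuous part, and its jumps are $e^{-A}(1+\Delta A-e^{\Delta A})\le0$. Hence $\mathcal E$ is a nonnegative supermartingale. It starts at $1$ and equals $1$ off $E$. ∎

For $r\ge1$ define the truncation
$$g^{[r]}=g\,1_{\{\|g(t,z)\|\le4d_{r,t}(g)\}}.$$
Clearly
$$d_a(g^{[r]})\le4d_r(g)\quad\text{for }a\ge r. \tag{2.4}$$
The discarded jumps cost only an absolute constant.

**Lemma 5.** *For $p\ge1$ and every integrand $b$,*
$$\|M^*(b)\|_p\le(1+p2^p)\|b\|_{D_1}+3\|b\|_{D_p}. \tag{2.5}$$
*If $b=g-g^{[r]}$, then*
$$d_1(b)\le r4^{1-r}d_r(g),\qquad d_a(b)\le d_r(g)\quad(1\le a\le r). \tag{2.6}$$
*Consequently $\|M^*(g-g^{[r]})\|_p\lesssim\|g\|_{D_r}$ whenever $r\ge p$.*

*Proof.* Let $N=\|b\|\star\mu$, and assume the right side of (2.5) is finite. By stopping, we may assume $N_\infty\in L^p$. Since $(x+y)^p-x^p\le p2^{p-1}(x^{p-1}y+y^p)$, compensation and Hölder's inequality give
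$$\|N_\infty\|_p^p\le p2^{p-1}\big(\|N_\infty\|_p^{p-1}\|b\|_{D_1}+\|b\|_{D_p}^p\big).$$
Thus $\|N_\infty\|_p\le\max(p2^p\|b\|_{D_1},3\|b\|_{D_p})$. As $M^*(b)\le N_\infty+d_1(b)$, this proves (2.5).

For (2.6), put $V_t=d_{r,t}(g)^r$. Then
$$d_a(b)^a\le4^{a-r}\int V^{a/r-1}dV\le\frac ra\,4^{a-r}d_r(g)^a,$$
and $r/a\le1+r-a\le4^{r-a}$. The last assertion follows because $(1+r2^r)\,r4^{1-r}$ is bounded. ∎

The next lemma passes from bounded to general integrands. A similar dyadic recombination in $L^{2p}$ appears in [7].

**Lemma 6.** *Let $G$ be a gauge and $p,K\ge1$. Suppose that*
$$\mathbb P(M^*(h)>Kv)\le e^{-2pv}\,\mathbb P(E)\qquad(v\ge1)$$
*whenever $h$ vanishes off $E$, $\|h\|\le1$ and $G(h)\le1$. Then for every $g$ and every $r\ge p$,*
$$\|M^*(g)\|_p\lesssim K\big(\|g\|_{D_r}+\|G(g^{[r]})\|_p\big). \tag{2.7}$$

*Proof.* Integrating the hypothesis gives $\mathbb EM^*(h)^{2p}\le2K^{2p}\mathbb P(E)$. Let $W_t=4d_{r,t}(g)\vee G_t(g^{[r]})$. We may assume $W_\infty\in L^p$. Write
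$$g^{[r]}=\sum_{k\in\mathbb Z}2^kh_k,\qquad h_k=2^{-k}g^{[r]}1_{\{2^{k-1}<W\le2^k\}}.$$
By (2.3), the hypothesis applies to $h_k$ with $E_k=\{W_\infty>2^{k-1}\}$.

Put $R=\sup_k2^{k/2}M^*(h_k)$. Summing a geometric series gives $M^*(g^{[r]})\le5W_\infty^{1/2}R$. Also
$$\mathbb ER^{2p}\le2K^{2p}\sum_k2^{kp}\mathbb P(E_k)\le4K^{2p}\,\mathbb E(2W_\infty)^p.$$
By Cauchy–Schwarz, $\|M^*(g^{[r]})\|_p\lesssim K\|W_\infty\|_p$. Lemma 5 handles $g-g^{[r]}$. ∎

## 3. The estimate for $U(p,q)$

We begin with the diagonal $p=q$.

**Lemma 7.** *Every integrand satisfies*
$$\|M^*(g)\|_q\lesssim\begin{cases}\kappa(q)\big(q^{-1/4}\|s(g)\|_q+\|d_q(g)\|_q\big),&q\ge2,\\ \min\big(\|s(g)\|_q,\|d_q(g)\|_q\big),&1\le q\le2.\end{cases}$$

*Proof.* By (2.2) it suffices to treat real integrands. Suppose $h$ vanishes off $E$, $|h|\le1$ and $d_2(h)\le q^{1/4}$. Let $u=\frac12\log(1+q)$. Then
$$\int(e^{\pm uh}-1\mp uh)\,d\nu\le e^ud_2(h)^2\le2q.$$
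Apply Lemma 4 to $\pm uh$ at the first time that $\pm M(h)$ exceeds $x$. This gives $\mathbb P(M^*(h)>x)\le2e^{2q-ux}\mathbb P(E)$. For $x=10\kappa(q)v$ with $v\ge1$, the right side is at most $e^{-2qv}\mathbb P(E)$.

So Lemma 6 applies with $p=q$, $G=q^{-1/4}d_2$ and $K=10\kappa(q)$. For $q\ge2$ take $r=q$. For $q\le2$ take first $r=2$, and then $r=q$ together with (2.4). ∎

Call the gauge $s\vee d_q$ *admissible* if $q\ge2$. Call each of $s$ and $d_q$ admissible if $q\le2$.

**Proposition 8.** *Let $G$ be admissible. Suppose $g$ vanishes off $E$, $\|g\|\le1$ and $G(g)\le1$. Then, with an absolute constant $C$,*
$$\mathbb P\big(M^*(g)>C\kappa(r)\big)\le e^{-r}\,\mathbb P(E)\qquad\text{for all }r\ge q.$$

*Proof.* Let $x>0$ and $A=\{M^*(g)>x\}\subset E$. Suppose $\mathbb P(A)>e^{-r}\mathbb P(E)$. We must show that $x\lesssim\kappa(r)$.

Put $\mathbb Q=\mathbb P(\cdot\,|A)$. By Girsanov's theorem for random measures [6, III.3.17], the $\mathbb Q$-compensator of $\mu$ is $Y\nu$ for some predictable $Y\ge0$. Since $\mathbb Q\le\mathbb P/\mathbb P(A)$, every integrand under $\mathbb P$ is one under $\mathbb Q$.

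*Entropy bound.* Let $\Phi(y)=y\log y-y+1$. Let $f_j$ be $\log Y$ truncated to $[-j,j]$ and multiplied by $1_{\{\|g\|>1/j\}}$. Jensen's inequality and Lemma 4, applied to $f_j$, give
$$\mathbb E_{\mathbb Q}\int(f_jY-e^{f_j}+1)\,d\nu=\mathbb E_{\mathbb Q}\log\mathcal E_\infty\le\log\frac{\mathbb P(E)}{\mathbb P(A)}<r.$$
The functions under the integral are nonnegative and increase to $\Phi(Y)1_{\{g\ne0\}}$. Hence
$$\mathbb E_{\mathbb Q}\int_{\{g\ne0\}}\Phi(Y)\,d\nu\le r. \tag{3.1}$$

*Decomposition.* Set $\lambda=e^2r^{1/4}$. From $\Phi''(y)=1/y$ and $\Phi(y)\ge y(\log y-1)$ we get
$$(y-1)^2\le2\lambda\Phi(y)\quad(y\le\lambda),\qquad y+1\le\frac{4\Phi(y)}{\log\lambda}\quad(y>\lambda). \tag{3.2}$$
With $h=g1_{\{Y\le\lambda\}}$, write
$$M(g)=M(g-h)+\big(h(Y-1)\big)\star\nu+h\star(\mu-Y\nu).$$
We bound the $\mathbb Q$-expectation of the maximal norm of each term.

For the first term, $\|g\|\le1$, (3.1) and (3.2) give the bound
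$$\mathbb E_{\mathbb Q}\int_{\{g\ne0,\,Y>\lambda\}}(Y+1)\,d\nu\le\frac{4r}{\log\lambda}\lesssim\kappa(r).$$

For the second term, note that $s(g)\wedge d_2(g)\le1$. Indeed, if $G=d_q$ with $q\le2$, then $d_2(g)^2\le d_q(g)^q\le1$. Cauchy–Schwarz therefore gives the bound
$$\mathbb E_{\mathbb Q}\Big(\int_{\{h\ne0\}}(Y-1)^2d\nu\Big)^{1/2}\le\sqrt{2\lambda r}\lesssim\kappa(r).$$

The third term is a compensated integral under $\mathbb Q$. Replacing $\nu$ by $Y\nu$ multiplies $s(h)$ by at most $\lambda^{1/2}$, and $d_q(h)$ by at most $\lambda^{1/q}$. Apply Lemma 7 under $\mathbb Q$. For $q\le2$ the resulting bound is $\lesssim\lambda\lesssim\kappa(r)$. For $q\ge2$ it is
$$\lesssim q^{3/4}r^{1/8}+\kappa(q)\,r^{1/(4q)}.$$
The first summand is at most $r^{7/8}$. The second is at most $2r^{3/4}$ if $q\le\sqrt r$, and is $\lesssim\kappa(q)\le\kappa(r)$ otherwise.

Altogether $x\le\mathbb E_{\mathbb Q}M^*(g)\lesssim\kappa(r)$. ∎

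Apply Proposition 8 with $r=2v(p\vee q)$, noting that $\kappa(r)\le2v\kappa(p\vee q)$. It follows that (2.7) holds with $K\lesssim\kappa(p\vee q)$ for every admissible gauge. Using (2.1) and (2.4), we obtain $\|M^*(g)\|_p\lesssim\kappa(p\vee q)\|g\|_{\mathcal X}$ for the following spaces $\mathcal X$.

| Range | $G$ | $r$ in (2.7) | $\mathcal X$ |
|---|---|---|---|
| $p\le q\le2$ | $d_q$ | $p$ | $D_p$ |
| $p\le q\le2$ | $d_q$ | $q$ | $D_q$ |
| $q\le2,\ q\le p$ | $d_q$ | $p$ | $D_p\cap D_q$ |
| $p,q\le2$ | $s$ | $2$ | $S$ |
| $q\le2\le p$ | $s$ | $p$ | $D_p\cap S$ |
| $q\ge2,\ q\ge p$ | $s\vee d_q$ | $q$ | $D_q\cap S$ |
| $p\le2\le q$ | $s\vee d_q$ | $p$ | $D_p$ |
| $2\le p\le q$ | $s\vee d_q$ | $p$ | $D_p\cap S$ |
| $2\le q\le p$ | $s\vee d_q$ | $p$ | $D_p\cap D_q\cap S$ |

In any decomposition $g=\sum g_i$, we may replace $g_i$ by $g|g_i|/\sum_j|g_j|$. This increases none of the norms and makes each summand an integrand. The triangle inequality now gives $U(p,q)\lesssim\kappa(p\vee q)$ in all six cases.

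## 4. The estimate for $L(p,q)$

In this section $g$ is centred and $\mathfrak m=\|M^*(g)\|_p<\infty$. Centredness gives $\Delta M_t(g)=\int_Z g\,\mu(\{t\}\times dz)$, and it is preserved on restricting $g$ to a predictable set of times.

The usual Davis decomposition loses a factor $p$. Part (b) of the next lemma avoids this loss.

**Lemma 9.**

(a) *If $\|h\|\le\|g\|$ and $1\le r\le p$, then $\|h\|_{D_p}\le8\mathfrak m+\|h\|_{D_r}$.*

(b) *There are centred $h,b$ with $g=h+b$, and an increasing predictable process $R$, such that*
$$\|b\|_{D_a}\lesssim\mathfrak m\quad(1\le a\le p),\qquad\|M_t(h)\|\le R_t,\qquad\|R_\infty\|_p\lesssim\mathfrak m.$$

*Proof.* Let $J_t=\sup_{u\le t}\|\Delta M_u(g)\|$, so that $\|J_\infty\|_p\le2\mathfrak m$. Put $g_0=g1_{\{\|g\|>2J_-\}}$. A jump of norm greater than $2J_{t-}$ has norm at most $2\Delta J_t$. Hence $\int\|g_0\|\,d\mu\le2J_\infty$, and
$$\|g_0\|_{D_p}=\Big(\mathbb E\int\|g_0\|^pd\mu\Big)^{1/p}\le4\mathfrak m.$$
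Also
$$d_p\big(h1_{\{\|g\|\le2J_-\}}\big)\le(2J_\infty)^{1-r/p}d_r(h)^{r/p}\le2J_\infty+d_r(h).$$
These two estimates prove (a).

For (b), let $\Pi f(t,z)$ be the average of $f(t,\cdot)$ against $\nu(\{t\}\times dz)$, and zero if that measure vanishes. The map $\Pi$ preserves predictability and increases no $d_a$. Moreover $f-\Pi f$ is centred, and $\Pi g=0$. Put
$$b_0=g_0-g_0^{[p]},\qquad b=b_0-\Pi b_0,\qquad h=(g-b_0)-\Pi(g-b_0).$$
Since $d_a(b)\le2d_a(b_0)$, (2.5) and (2.6) give $\|b\|_{D_a}\lesssim\mathfrak m$ for $1\le a\le p$, and $\|M^*(b)\|_p\lesssim\mathfrak m$. Hence $\|M^*(h)\|_p\lesssim\mathfrak m$.

Finally, $\|h\|\le2W$, where $W_t=2J_{t-}\vee4d_{p,t}(g_0)$. Take $R_t=\sup_{u<t}\|M_u(h)\|+2W_t$. ∎

**Lemma 10.** *Let $F$ be a gauge and $1\le\alpha\le u$. Assume that*
$$F(f)^\alpha\le F(f1_H)^\alpha+F(f1_{H^c})^\alpha$$
*for predictable time sets $H$, and that $\|F(f)\|_u\le K\|M^*(f)\|_u$ for all centred $f$.*

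(a) *If $p\ge u$, then $\|F(g)\|_p\le2K(ep/u)^{1/\alpha}\,\mathfrak m$.*

(b) *If $p\le u$, then the integrand $h$ of Lemma 9(b) satisfies $\|F(h)\|_p\lesssim K\mathfrak m$.*

*Proof.* The case $p=u$ is immediate, so assume $p\ne u$.

(a) Put $A=F(g)^\alpha$, $\zeta=(2KM^*(g))^\alpha$, $k=u/\alpha$ and $n=p/\alpha$. The set $H=\{t:F_t(g)^\alpha>\lambda\}$ is a predictable terminal interval, and it is empty unless $A>\lambda$. Thus $M^*(g1_H)\le2M^*(g)1_{\{A>\lambda\}}$. By (2.3), $(A-\lambda)_+\le F(g1_H)^\alpha$. Therefore
$$\mathbb E(A-\lambda)_+^k\le\mathbb E\,\zeta^k1_{\{A>\lambda\}}.$$
This inequality survives truncation of $A$, so we may assume $A$ is bounded.

Multiply by $(n-k)\lambda^{n-k-1}$ and integrate. On the left keep only $\lambda\le(1-k/n)A$, and use $(1-k/n)^{n-k}\ge e^{-k}$. We obtain
$$\Big(\frac k{en}\Big)^k\mathbb EA^n\le\mathbb E\,\zeta^kA^{n-k}.$$
Hölder's inequality gives $\|A\|_n\le(en/k)\|\zeta\|_n$, which is (a).

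(b) The set $H=\{R\le\lambda\}$ is a predictable initial interval. So $M^*(h1_H)\le R_\infty\wedge\lambda$, and $h1_H=h$ on $\{R_\infty\le\lambda\}$. Hence
$$\mathbb E\big(F(h)\wedge K\lambda\big)^u\le\mathbb EF(h1_H)^u+(K\lambda)^u\mathbb P(R_\infty>\lambda)\le2K^u\,\mathbb E(R_\infty\wedge\lambda)^u.$$
Integrating against $\lambda^{p-u-1}d\lambda$ gives $\mathbb EF(h)^p\le2K^p\mathbb ER_\infty^p$. ∎

For a real centred integrand $f$,
$$\mathbb Ed_2(f)^2=\mathbb E\sum_t|\Delta M_t(f)|^2\le\mathbb EM^*(f)^2.$$
So in the real case Lemma 10 applies with $F=d_2$, $\alpha=u=2$ and $K=1$. Together with Lemma 9, at moment exponent $q$, it gives
$$\|d_2(f)\|_q+\|d_q(f)\|_q\lesssim\sqrt q\,\|M^*(f)\|_q\qquad(q\ge2), \tag{4.1}$$
and, for $q\le2$, a decomposition
$$f=h+b,\qquad\|d_2(h)\|_q+\|d_q(b)\|_q\lesssim\|M^*(f)\|_q. \tag{4.2}$$

### The case $q\ge2$

Let $F=(s^2+d_q^2)^{1/2}$. Its square is subadditive over disjoint time sets. By (4.1) and (2.2), Lemma 10 applies with $\alpha=2$, $u=q$ and $K\lesssim\sqrt q$.

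If $p\ge q$, we get $\|g\|_{S\cap D_q}\lesssim\sqrt p\,\mathfrak m$. Lemma 9(a) gives the same bound in $D_p$.

If $p\le q$, we get $g=h+b$ with $\|h\|_{S\cap D_q}\lesssim\sqrt q\,\mathfrak m$ and $\|b\|_{D_p}\lesssim\mathfrak m$. When $p\ge2$, we also have $\|b\|_S\le\|b\|_{D_2}\lesssim\mathfrak m$.

Hence $L(p,q)\lesssim\sqrt{p\vee q}$.

### The case $1<q\le2$

Let $\phi(y)=\min(y^2,|y|^q)$. For real $f$ define
$$\rho(f)=\inf\Big\{c>0:\int\phi(f/c)\,d\nu\le1\Big\},$$
and put $F(g)=\big(\int_X\rho(g_x)^q\big)^{1/q}$. These are gauges. Predictability follows from $\{\rho_t(f)\le c\}=\{\phi(f/c)\star\nu_t\le1\}$.

Since $\phi(cy)\le c^q\phi(y)$ for $0\le c\le1$, both $\rho^q$ and $F^q$ are subadditive over disjoint time sets. Since $\phi(y+y')\le4y^2+4|y'|^q$, we have $\rho(h+b)\le8(d_2(h)+d_q(b))$. By (4.2) and (2.2), Lemma 10 therefore applies to $F$ with $\alpha=u=q$ and $K\lesssim q'$.

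It remains to turn a bound on $F$ into a predictable decomposition. For real $f$ put $f_1=f1_{\{|f|\le\rho_t(f)\}}$ and $f_2=f-f_1$. Since $|f_1|\le\rho(f)$, we have $d_2(f_1)\le\rho(f)$. Since $y^q\le2\phi(y)$ for $y>1/2$, (2.3) gives
$$\int_{\{2^{k-1}<\rho_t(f)\le2^k\}}|f_2|^qd\nu\le2\cdot2^{kq}.$$
Summing over $k$ with $2^{k-1}<\rho(f)$ gives $d_q(f_2)^q\le16\rho(f)^q$. Applying this for each $x$, every $L_q$-valued integrand $f$ splits as
$$f=f_1+f_2,\qquad|f_i|\le|f|,\qquad s(f_1)+d_q(f_2)\lesssim F(f). \tag{4.3}$$

If $p\le q$, apply Lemma 10(b) and split $h$ by (4.3). This gives $\|g\|_{D_p+D_q+S}\lesssim q'\mathfrak m$.

If $p\ge q$, apply Lemma 10(a) and split $g$ by (4.3). This gives
$$\|g_1\|_S+\|g_2\|_{D_q}\lesssim q'p^{1/q}\mathfrak m.$$
Lemma 9(a) with $r=q$ gives the same bound for $\|g_2\|_{D_p}$. When $p\ge2$, Lemma 9(a) with $r=2$ and (2.1) give it for $\|g_1\|_{D_p}$ too.

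Hence $L(p,q)\lesssim q'p^{1/q}\asymp p^{1/q}/(q-1)$.

## 5. Sharpness

### The constant $U$

If $N$ is Poisson with mean $1$, the event $\{N=\lceil\kappa(r)\rceil+1\}$ shows that $\|N-1\|_r\gtrsim\kappa(r)$.

Take $X=Z=\{1,\dots,n\}$, with the uniform probability on $X$. Let $\mu$ consist of $n$ independent unit-rate Poisson processes, and let $g(t,z)=1_{(0,1]}(t)1_{\{z\}}$. Then $s(g)=d_q(g)=1$ and
$$\|M_1(g)\|^q=\frac1n\sum_{j\le n}|N_j-1|^q.$$
For $n=1$ we also have $d_p(g)=1$, so $U\gtrsim\kappa(p)$. If $q\ge p\vee2$, then $\|g\|_{\mathcal I_{p,q}}\le1$ for every $n$. The law of large numbers and Fatou's lemma then give $U\gtrsim\kappa(q)$. Thus $U\gtrsim\kappa(p\vee q)$ in all cases.

For discrete time, replace each compensated Poisson process by $m$ centred Bernoulli$(1/m)$ variables, all revealed one at a time. The norms used above are then at most $2$. Let $m\to\infty$.

### The constant $L$: reduction to dyadic martingales

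Let $f_k=\sum_{j\le k}\varepsilon_jv_j$ be a finite $L_q$-valued martingale, where the $\varepsilon_j$ are independent signs and $v_j=v_j(\varepsilon_1,\dots,\varepsilon_{j-1})$. Put $f^*=\max_k\|f_k\|$ and $\Sigma=\|(\sum_k|v_k|^2)^{1/2}\|$. We claim that
$$\|\Sigma\|_p\lesssim L(p,q)\,\|f^*\|_p. \tag{5.1}$$

Let $\mu$ be the unit-rate Poisson process with arrival times $T_k$ and marks $\varepsilon_k\in Z=\{\pm1\}$. Put $g(t,z)=zv_k$ on $(T_{k-1},T_k]$. Then $M^*(g)=f^*$. Define
$$I_k=\big(T_{k-1},\,T_k\wedge(T_{k-1}+1)\big],\qquad\Lambda h=\Big(\int_{I_k\times Z}zh\,d\nu\Big)_k.$$
As $\nu(I_k\times Z)\le1$, the inequalities of Hölder and Minkowski bound $\|\Lambda h\|_{L_q(\ell_2)}$ by $s(h)$, and also by $d_r(h)$ for every $1\le r\le q\wedge2$. In all six cases, $\Lambda$ is therefore a contraction from $\mathcal I_{p,q}$ to $L^p(\Omega;L_q(\ell_2))$.

Now $\Lambda g=(|I_k|v_k)_k$. The lengths $|I_k|$ are independent of the signs and have mean $1-1/e$. Jensen's inequality gives $(1-1/e)\|\Sigma\|_p\le\|g\|_{\mathcal I_{p,q}}$, which proves (5.1). In discrete time the same argument works with $I_k=\{k\}$.

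### The case $q\ge2$

Put $r=p\vee q$ and $k=\lceil r\rceil$. Stop a simple random walk at the time $\tau$ when it reaches $\pm2$, or at time $2k$ if that comes first. Then $\mathbb P(\tau=2k)=2^{1-k}$, so $\|\sqrt\tau\|_r\gtrsim\sqrt r$.

Run $n$ independent copies successively in the coordinates of the uniform probability space $X=\{1,\dots,n\}$. Then $f^*\le2$ and $\Sigma^q=\frac1n\sum_j\tau_j^{q/2}$. Take $n=1$ if $p\ge q$, and let $n\to\infty$ otherwise. By (5.1), $L\gtrsim\sqrt{p\vee q}$.

### The case $1\le q\le2$

Let $m=\lfloor q'\rfloor$; if $q=1$, let $m$ be arbitrary. On $\{\pm1\}^m$ with the uniform probability, consider the classical Riesz product martingale
$$u_k(x)=\prod_{j\le k}(1+\varepsilon_jx_j),\qquad\|u_k\|=2^{k/q'}\le2\quad(k\le m).$$
The set where $x$ first differs from $\varepsilon$ at index $k$ has measure $2^{-k}$. On it, $|u_k-u_{k-1}|=2^{k-1}$. These sets are disjoint, so the square function of $u-1$ has $L_1$-norm, hence $L_q$-norm, at least $m/2$.

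A *round* consists of running $u-1$ and then adding $\varepsilon_{m+1}(u_m-1)$. The norm stays at most $6$, and the round ends at zero with probability $1/2$. If it does, play another round on a new disjoint copy of the cube. Otherwise stop.

Allow at most $n=\lceil p\rceil$ rounds. Then $f^*\le6$, and with probability $2^{1-n}\ge2^{-p}$ all $n$ rounds are played, so that $\Sigma\ge n^{1/q}m/2$. By (5.1), $L\gtrsim mp^{1/q}$. This gives the stated order for $q>1$, and $L(p,1)=\infty$.

Theorem 1 is proved. ∎

## 6. Proof of Theorem 2

Steps 2 and 3 follow the scheme of [5] and [1]. Step 1 is the new ingredient.

We may assume that $B$ is separable and nonzero. Write
$$|x|=\|x\|_B^\theta,\qquad m=p/\theta\ge1,\qquad D=\operatorname{dec}_\theta(B)^\theta,$$
and assume $D<\infty$. Then $D\ge1$, $|\cdot|$ is subadditive, and $|x|\le|2x|$. Let $f_k$ and $w_k$ be the partial sums of $(\xi_k)$ and $(\eta_k)$. Put $f_k^*=\max_{j\le k}|f_j|$, and define $w_k^*$ likewise.

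We use two standard facts. The first is the comparison for tangent sequences [9, Theorem 5.2.1]:
$$\mathbb P(\max_k|\xi_k|>t)\le2\,\mathbb P(\max_k|\eta_k|>t).$$
The second is Lévy's inequality [1, §2]: for independent symmetric summands, $\mathbb P(w_n^*>2t)\le2\,\mathbb P(|w_n|>t)$.

**Step 1: transfer of exponential bounds.** *Suppose the $\xi_k$ are bounded and all $\pi_k=\delta_0$ off an event $E$. Suppose also that $\mathbb E'e^{c|w_n|}\le e^a$ almost surely, where $a,c>0$. Then*
$$\mathbb P\big(c|f_n|>D(a+t)\big)\le e^{-t}\,\mathbb P(E)\qquad(t>0). \tag{6.1}$$

Let $A$ be the event on the left. It is contained in $E$ up to a null set. Assume $\mathbb P(A)>0$ and put $\mathbb Q=\mathbb P(\cdot\,|A)$.

The $\mathbb Q$-law of $(\omega,\xi_k)$ on $\mathcal F_{k-1}\otimes\mathcal B(B)$ has a bounded density $\psi_k$ with respect to $\mathbb P(d\omega)\pi_k(\omega,dy)$. Put $Y_k=\psi_k/\int\psi_k\,d\pi_k$, with $Y_k=1$ where the denominator vanishes. Then $Y_k\pi_k$ is the conditional law of $\xi_k$ under $\mathbb Q$. Let $H_k=\int Y_k\log Y_k\,d\pi_k$.

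The product $\prod_kY_k(\xi_k)$ has $\mathbb P$-mean $1$ and equals $1$ almost surely off $E$. Each $\log Y_k(\xi_k)$ has $\mathbb Q$-integrable negative part, because $y\log y\ge-1$. By Jensen's inequality,
$$\mathbb E_{\mathbb Q}\sum_kH_k=\mathbb E_{\mathbb Q}\log\prod_kY_k(\xi_k)\le\log\frac{\mathbb P(E)}{\mathbb P(A)}.$$

For fixed $\omega$, let $\mathbb E'_{\mathbb Q}$ denote integration against $\bigotimes_k(Y_k\pi_k)$. Jensen's inequality again gives
$$c\,\mathbb E'_{\mathbb Q}|w_n|-\sum_kH_k=\mathbb E'_{\mathbb Q}\log\frac{e^{c|w_n|}}{\prod_kY_k(\eta_k)}\le\log\mathbb E'e^{c|w_n|}\le a.$$

Now apply (1.1) with exponent $\theta$ under the measure $\mathbb Q$:
$$D(a+t)\le c\,\mathbb E_{\mathbb Q}|f_n|\le Dc\,\mathbb E_{\mathbb Q}\mathbb E'_{\mathbb Q}|w_n|\le D\Big(a+\log\frac{\mathbb P(E)}{\mathbb P(A)}\Big).$$
This proves (6.1).

**Step 2: symmetric conditional laws.** *If all $\pi_k$ are symmetric, then*
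$$\|f_n^*\|_m\lesssim D\|w_n^*\|_m. \tag{6.2}$$

The sequence $T_k=(\mathbb E'(w_k^*)^m)^{1/m}$ is predictable and increasing. By the tangent comparison, $V=T_n\vee\max_k|\xi_k|$ satisfies $\|V\|_m\le5\|w_n^*\|_m$.

Fix $\lambda>0$ and put $\epsilon=\lambda/(124D)$. Define
$$v_k=1_{\{T_k\le\epsilon,\ \lambda<f_{k-1}^*\le3\lambda\}},\qquad\tilde\xi_k=v_k\xi_k1_{\{|\xi_k|\le\epsilon\}},\qquad\tilde\eta_k=v_k\eta_k1_{\{|\eta_k|\le\epsilon\}}.$$
Then $(\tilde\eta_k)$ is the decoupled version of $(\tilde\xi_k)$. Its conditional laws equal $\delta_0$ off $E=\{f_n^*>\lambda\}$. Denote the partial sums by $\tilde f_k$ and $\tilde w_k$.

Fix $\omega$. By symmetry, $(2\tilde\eta_k-\eta_k)_k$ has the same law as $(\eta_k)_k$. Also $|\tilde w_k|\le|w_k|+|2\tilde w_k-w_k|$, and $\tilde\eta_k=0$ once $T_k>\epsilon$. Hence $(\mathbb E'(\tilde w_n^*)^m)^{1/m}\le2\epsilon$, and so
$$\mathbb P'\Big(\max_{0\le i<j\le n}|\tilde w_j-\tilde w_i|>30\epsilon\Big)\le(4/30)^m\le e^{-2m}.$$
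The $\tilde\eta_k$ are independent and have size at most $\epsilon$. Restarting at the successive passage times of the levels $31\epsilon j$ therefore gives $\mathbb P'(\tilde w_n^*>31\epsilon j)\le e^{-2mj}$. Consequently
$$\mathbb E'\exp\frac{m|\tilde w_n|}{31\epsilon}\le\sum_{j\ge0}e^{m(j+1)-2mj}\le e^{2m}.$$
Step 1, with $c=m/(31\epsilon)$ and $a=t=2m$, yields $\mathbb P(|\tilde f_n|>\lambda)\le e^{-2m}\mathbb P(E)$.

On $\{f_n^*>3\lambda,\ V\le\epsilon\}$, the sum $\tilde f_n$ is the increment of $f$ between its first passages above $\lambda$ and $3\lambda$. Thus $|\tilde f_n|>2\lambda-\epsilon\ge\lambda$ there. We conclude that
$$\mathbb P(f_n^*>3\lambda)\le e^{-2m}\,\mathbb P(f_n^*>\lambda)+\mathbb P(124DV>\lambda).$$
Integrate against $m\lambda^{m-1}d\lambda$. Since $f_n^*\in L^m$ and $(3/e^2)^m\le1/2$, the first term on the right can be absorbed. This gives (6.2).

**Step 3: general sequences.** Enlarge $\mathcal F_k$ by $\eta_1,\dots,\eta_k$. Given the enlarged past, $(\xi_k,\eta_k)$ has law $\pi_k\otimes\pi_k$. So $\xi_k-\eta_k$ is conditionally symmetric. Its decoupled partial sums are $w'-w''$, where $w'$ and $w''$ are independent copies of $w$ given $\omega$. By (6.2),
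$$\|(f-w)_n^*\|_m\lesssim D\,\|(w'-w'')_n^*\|_m.$$
By Lévy's inequality, the last norm is at most $8\,\big\||w_n|\big\|_m$. The triangle inequality now gives
$$\big\||f_n|\big\|_m\lesssim D\,\big\||w_n|\big\|_m,\qquad\|f_n^*\|_m\lesssim D\,\|w_n^*\|_m.$$
Raising to the power $1/\theta$ proves Theorem 2. ∎

*Proof of Corollary 3.* Take a time partition refining the one that defines $g$. The increments of $g\star(\mu'-\nu)$ are the decoupled version of the increments of $M(g)$. Apply the maximal form of Theorem 2. Given $\omega$, the decoupled increments are independent with mean zero. Symmetrisation and Lévy's inequality bound the $L^p$-norm of their maximal partial sum by four times that of their total. Refine the partition and use monotone convergence. ∎
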